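# A short route to dagger and dilation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**1 I** Westerbaan's thesis [W] has two independent parts, each built around one theorem. The part on effectus theory names as its main result the *dagger theorem* [W, 215 III], which says when the pure maps of an &-effectus carry a well-behaved dagger. Our main aim is a short proof of that theorem from the definitions, given in §2. The other part shows that every normal completely positive map between von Neumann algebras has a *Paschke dilation* [W, 154 III]. We prove that theorem too, with all five of its clauses, in §3. Neither section depends on the other, and no result of [W] is assumed.

**1 II The idea.** In [W, 217–220] the dagger is defined by a formula, read off from a standard form of pure maps. One must then check that the formula is independent of choices, involutive and compatible with composition. The last check alone takes four auxiliary isomorphisms and five commuting subdiagrams.

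We specify the dagger by a property instead. Write $Q_p$ for the square of the assert map of $p$. We ask that $f$ and $f^\dagger$ be $\diamond$-adjoint and that
$$f^\dagger\, Q_q\, f = Q_{qf}\qquad\text{and}\qquad f\,Q_p\,f^\dagger = Q_{pf^\dagger}$$
for all predicates $p,q$. This property is visibly symmetric and stable under composition. Uniqueness takes two lines, and existence need only be checked on generators.

The proof also gives more than the original. The third of the theorem's three conditions holds in every &-effectus, so it may be dropped. The dagger itself exists as soon as the second condition holds.

**1 III Earlier work.** We know of no proof of the dagger theorem other than the one in [W]. The theorem is applied to Euclidean Jordan algebras in [WWW], and a dagger for JBW-algebras is treated in [vdW, §4.6.3]. The displayed equations are modelled on the identity $U_{Tx}=TU_xT^*$ that defines structural transformations in Jordan theory, see [M]. The elementary facts on effectuses that we need come from [CJWW] and [W]; we prove them again, crediting them as we go. As far as we know, the use of these equations to construct the dagger and the redundancy of the third condition are new.

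For §3 we claim no new ingredient. It combines Arveson's lifting of the commutant [A] with the description of self-dual modules as spaces of intertwiners, due to Rieffel [R] and simplified by Skeide [Sk]. Allen and Verdon [AV, §1.5] have remarked that a bimodule version of Stinespring's theorem yields the Paschke dilation. We verify the universal property directly, before any module is introduced. The self-dual completion of [W, 146–151] is not needed.

## 2 Andthen and dagger

### 2.1 The statement

**2 I** We work in an effectus $C$ in partial form [C, CJWW] and write composition by juxtaposition. A *predicate* on $X$ is a map from $X$ to the distinguished object $I$. Only the following standard properties are used.

- The predicates on $X$ form a poset with least element $0$, greatest element $1$ and an order-reversing involution $p\mapsto p^\perp$.
- For every map $f$, the assignment $p\mapsto pf$ is monotone, and $pf=1f$ iff $p^\perp f=0$.
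- The predicate $1$ on $I$ is the identity, so $1p=p$.

A map $f$ is *total* if $1f=1$. The next three definitions are those of [W].

**2 II Definition.** Let $p$ be a predicate.

1. A *quotient* for $p^\perp$ is a map $\xi$ with $1\xi\le p$ such that each $f$ with $1f\le p$ equals $f'\xi$ for a unique $f'$.
2. A *comprehension* for $p$ is a map $\pi$ with $p\pi=1\pi$ such that each $f$ with $pf=1f$ equals $\pi f'$ for a unique $f'$. We write $\pi_p$ for any such map.
3. The *image* $\operatorname{im}f$ is the least $p$ with $pf=1f$. Predicates that are images are called *sharp*. A map $f$ is *sharp* if $sf$ is sharp for every sharp $s$.
4. A map is *pure* if it has the form $\pi\xi$, with $\pi$ a comprehension and $\xi$ a quotient.

A *$\diamond$-effectus* has all quotients, comprehensions and images, and its sharp predicates are closed under $(\ )^\perp$. In it, put $\lfloor p\rfloor=\operatorname{im}\pi_p$ and $\lceil p\rceil=\lfloor p^\perp\rfloor^\perp$.

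Maps $f\colon X\rightleftarrows Y\colon g$ are *$\diamond$-adjoint* if $\lceil sf\rceil=\operatorname{im}(g\pi_s)$ for all sharp $s$ on $Y$. An endomap is *$\diamond$-self-adjoint* if it is $\diamond$-adjoint to itself. It is *$\diamond$-positive* if it is pure and equals $gg$ for some $\diamond$-self-adjoint $g$.

**2 III Definition.** An *&-effectus* is a $\diamond$-effectus in which

- (&1) for each predicate $p$ there is exactly one $\diamond$-positive map $A_p$ with $1A_p=p$, and
- (&2) every composite $\xi\pi$ of a quotient after a comprehension is pure.

The $A_p$ are the *assert maps*, written $\mathrm{asrt}_p$ in [W]. We put
$$p\mathbin{\&}q=qA_p,\qquad p^2=p\mathbin{\&}p,\qquad Q_p=A_pA_p .$$
We will see in 4 IV that the pure maps form a subcategory $\operatorname{Pure}C$.

**2 IV Definition.** A *dagger* is a contravariant involutive functor that is the identity on objects. Maps of the form $g^\dagger g$ are *$\dagger$-positive*. A *$\dagger$-effectus* is an &-effectus with a dagger on $\operatorname{Pure}C$ such that

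- (†1) $A_p^\dagger=A_p$, and every pure $f$ is $\diamond$-adjoint to $f^\dagger$;
- (†2) every $\dagger$-positive map equals $gg$ for a unique $\dagger$-positive $g$; and
- (†3) every $\diamond$-positive map is $\dagger$-positive.

**2 V Theorem.** *An &-effectus is a $\dagger$-effectus if and only if*

- (i) *every predicate $p$ equals $q^2$ for a unique predicate $q$;*
- (ii) *$Q_{p\&q}=A_pQ_qA_p$ for all predicates $p,q$ on the same object; and*
- (iii) *every quotient for a sharp predicate is a sharp map.*

*Moreover, (iii) holds in every &-effectus.*

We obtain (iii) in 4 IV, the necessity of (i) and (ii) in 5 I, and their sufficiency in 6 III.

### 2.2 Quotients, comprehension and diamond

**3 I** In this subsection $C$ is a $\diamond$-effectus. The material is standard, cf. [W, 197–209].

The universal properties show that quotients are epic and comprehensions are monic, and that both are determined by their predicate up to an isomorphism. Identities are quotients for $0$ and comprehensions for $1$. A quotient $\xi$ for $p^\perp$ has $1\xi=p$, because $p$ itself factors through $\xi$.

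From the definition of the image we get
$$pf=1f\iff \operatorname{im}f\le p,\qquad\qquad pf=0\iff p\le(\operatorname{im}f)^\perp. \tag{1}$$
Also $\operatorname{im}(fg)\le\operatorname{im}f$, with equality when $g$ is epic.

**3 II Lemma.**

1. $\lfloor p\rfloor$ is the greatest sharp predicate below $p$, and $\lceil p\rceil$ is the least one above $p$. In particular $\operatorname{im}\pi_s=s$ for sharp $s$. Every comprehension is a comprehension for its own image.
2. $pf=0$ iff $\lceil p\rceil f=0$.
3. Comprehensions are total. So a pure map $f=\pi\xi$ has $1f=1\xi$ and $\operatorname{im}f=\operatorname{im}\pi$.
4. Quotients are closed under composition.

**Proof.** *Ad 1.* We have $\lfloor p\rfloor\le p$ by (1). If $\operatorname{im}f\le p$, then $f$ factors through $\pi_p$, so $\operatorname{im}f\le\lfloor p\rfloor$. Thus $\operatorname{im}f\le p$ iff $\operatorname{im}f\le\lfloor p\rfloor$, which gives the claims on $\lfloor p\rfloor$ and $\pi_p$. Take complements for $\lceil p\rceil$.

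*Ad 2.* Use (1), point 1 and the sharpness of $(\operatorname{im}f)^\perp$.

*Ad 3.* Write a comprehension as $\pi=h\xi$, where $\xi$ is a quotient with $1\xi=1\pi$. Then $\operatorname{im}h=\operatorname{im}\pi$, so $h=\pi k$ for some $k$. Cancelling $\pi$ gives $k\xi=\mathrm{id}$, whence $1=1k\xi\le1\xi=1\pi$.

*Ad 4.* Given composable quotients $\xi_1,\xi_2$, pick a quotient $\xi$ with $1\xi=1\xi_2\xi_1$. Since $1\xi\le1\xi_1$, we can write $\xi=h\xi_1$. Cancelling $\xi_1$ gives $1h=1\xi_2$, so $h$ factors through $\xi_2$. Thus $\xi$ factors through the epi $\xi_2\xi_1$, and hence so does every $f$ with $1f\le1\xi_2\xi_1$. ∎

**3 III Lemma.** *Being $\diamond$-adjoint is a symmetric relation, and identities are $\diamond$-self-adjoint. If $f,g$ are $\diamond$-adjoint, then $\operatorname{im}f=\lceil1g\rceil$. If $f',g'$ are $\diamond$-adjoint too, then so are $f'f$ and $gg'$, whenever these are defined.*

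**Proof.** Let $s,t$ be sharp. By (1) and 3 II,
$$\lceil sf\rceil\le t^\perp\iff sf\pi_t=0,\qquad\qquad \operatorname{im}(g\pi_s)\le t^\perp\iff tg\pi_s=0 .$$
A sharp predicate is determined by the sharp predicates above it. So $f,g$ are $\diamond$-adjoint precisely when $sf\pi_t=0\iff tg\pi_s=0$ for all sharp $s,t$. This condition is symmetric in $f$ and $g$. The claim on identities is just $\lceil s\rceil=s=\operatorname{im}\pi_s$. The definition, applied to the pair $g,f$ with $s=1$, gives $\lceil1g\rceil=\operatorname{im}f$. Finally,
$$sf'f\pi_t=0\iff\lceil sf'\rceil f\pi_t=0\iff tg\,\pi_{\lceil sf'\rceil}=0\iff tg\,g'\pi_s=0 .$$
The last step holds by (1), because $\pi_{\lceil sf'\rceil}$ and $g'\pi_s$ have the same image. ∎

### 2.3 Partners

**4 I** From here on $C$ is an &-effectus. By 3 III each $A_p$ is $\diamond$-self-adjoint, so $\operatorname{im}A_p=\lceil p\rceil$. By (&1) we have $A_1=\mathrm{id}$.

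**4 II Proposition.** *For every comprehension $\pi$, with image $s$, there is a unique quotient $\zeta$ for $s^\perp$ such that*
$$\zeta\pi=\mathrm{id}\qquad\text{and}\qquad\pi\zeta=A_s .$$
*We call $\zeta$ the **partner** of $\pi$. Every quotient for a sharp predicate is a partner.*

**Proof.** (This is [W, 211 VII], by essentially the same argument.) Let $s$ be sharp. As $A_s$ is pure, we can write $A_s=\pi\zeta$ for some comprehension $\pi$ and quotient $\zeta$. By 3 II we have $\operatorname{im}\pi=s=1\zeta$.

Put $\theta=\zeta\pi$ and $u=\operatorname{im}\theta$. Then $1\theta=s\pi=1$. From $u\zeta\pi=1\theta=1\pi$ we get $s\le u\zeta\le1\zeta=s$, and cancelling $\zeta$ gives $u=1$. By (&2) and 3 II, $\theta$ is therefore a comprehension for $1$ after a quotient for $0$. So it is an isomorphism.

It follows that $A_sA_s=(\pi\theta)\zeta$ is pure, hence $\diamond$-positive. Since $1\pi\theta\zeta=s$, (&1) gives $\pi\theta\zeta=\pi\zeta$. Thus $\theta=\mathrm{id}$.

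As $\alpha$ ranges over the isomorphisms, $\pi\alpha$ ranges over all comprehensions for $s$, and $\alpha^{-1}\zeta$ over all quotients for $s^\perp$. These pairs satisfy the same two equations. Uniqueness holds because $\pi$ is monic. ∎

A map $f$ with $1f\le\operatorname{im}\pi$ factors through the partner $\zeta$. Since $\zeta\pi=\mathrm{id}$, this gives
$$1f\le\operatorname{im}\pi\quad\Longrightarrow\quad f=f\pi\zeta. \tag{2}$$

**4 III Proposition.** *Let $\pi$ be a comprehension with partner $\zeta$, and let $t$ be a sharp predicate on the domain of $\pi$. Then $\pi\pi_t$ is a comprehension for $t\zeta$, and $\operatorname{im}(\pi\pi_t)=t\zeta$.*

**Proof.** (Compare [W, 211 XI]. The equality is derived in [W, 216 XIV] with the help of a dagger, which turns out to be unnecessary.)

The map $\pi\pi_t$ is monic, and $t\zeta\,\pi\pi_t=t\pi_t=1=1\pi\pi_t$. Suppose $t\zeta f=1f$. Since $t\zeta\le1\zeta=\operatorname{im}\pi$, we have $f=\pi g$ for some $g$. Then $tg=t\zeta f=1f=1g$, so $g$ factors through $\pi_t$. This proves the first claim.

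Put $u=\operatorname{im}(\pi\pi_t)$. By the first claim $u\le t\zeta\le\operatorname{im}\pi$, so $u=u\pi\zeta$ by (2). From $(u\pi)\pi_t=1$ we get $t\le u\pi$. Hence $t\zeta\le u\pi\zeta=u$. ∎

**4 IV Corollary.** *In every &-effectus:*

1. *condition (iii) of 2 V holds;*
2. *every comprehension is $\diamond$-adjoint to its partner;*
3. *the pure maps form a subcategory; and*
4. *$Q_p=A_{p^2}$.*

**Proof.** The equality $t\zeta=\operatorname{im}(\pi\pi_t)$ shows that $t\zeta$ is sharp, and so gives points 1 and 2. By 3 II and 4 III, quotients and comprehensions are each closed under composition, so (&2) gives point 3. Hence $Q_p$ is pure and thus $\diamond$-positive. As $1Q_p=p^2$, point 4 follows from (&1). ∎

**4 V Lemma.** *If $\zeta$ is the partner of $\pi$, then $\pi A_p\zeta=A_{p\zeta}$ and $\pi Q_p\zeta=Q_{p\zeta}$ for every predicate $p$ on the domain of $\pi$.*

**Proof.** (The conjugation trick is that of [W, 216 V and X], where square roots of predicates are assumed.) By definition $A_p=gg$ for some $\diamond$-self-adjoint $g$. The map $\pi g\zeta$ is $\diamond$-self-adjoint by 3 III and 4 IV. Its square $\pi A_p\zeta$ is pure, hence $\diamond$-positive, and $1\pi A_p\zeta=p\zeta$. Now (&1) gives the first equation. Squaring it gives the second. ∎

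**4 VI Lemma.** *For every pure $f$ there are comprehensions $\pi,\pi'$ and a quotient $\xi$ with $f=\pi\xi$ and $A_{1f}=\pi'\xi$. Consequently $f=\pi\zeta'A_{1f}$, where $\zeta'$ is the partner of $\pi'$.*

**Proof.** Both $f$ and $A_{1f}$ are pure. By 3 II their quotient parts are quotients for the same predicate $(1f)^\perp$. They therefore differ by an isomorphism, which we absorb into $\pi'$. Finally $\xi=\zeta'\pi'\xi=\zeta'A_{1f}$. ∎

### 2.4 The dagger

**5 I Proposition.** *A $\dagger$-effectus satisfies (i) and (ii).*

**Proof.** *Condition (i).* (As in [W, 216 I–IV].) By (†2), a $\dagger$-positive map is the square of some $g$ with $g^\dagger=g$. This $g$ is $\diamond$-self-adjoint by (†1). Together with (†3), this shows that the $\dagger$-positive maps are exactly the assert maps. Since $A_qA_q=A_{q^2}$, and $p\mapsto A_p$ is injective, (†2) now says precisely (i).

*Condition (ii).* Let $\pi$ be a comprehension with partner $\zeta$. From $\pi^\dagger\zeta^\dagger=\mathrm{id}$ we get $1=1\pi^\dagger\zeta^\dagger\le1\zeta^\dagger$. So the assert map $\zeta^\dagger\zeta$ has $1\zeta^\dagger\zeta=1\zeta$, and therefore equals $A_{1\zeta}=\pi\zeta$. Thus $\zeta^\dagger=\pi$, and $\pi^\dagger\pi=\zeta\pi=\mathrm{id}$.

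For a pure $f$, with $\xi$ as in 4 VI, it follows that
$$f^\dagger f=\xi^\dagger\xi=A_{1f}^\dagger A_{1f}=Q_{1f}.$$
For $f=A_qA_p$ we have $1f=p\mathbin{\&}q$, and the equation reads $A_pQ_qA_p=Q_{p\&q}$. ∎

We turn to the converse.

**6 I Definition.** Pure maps $f\colon X\rightleftarrows Y\colon g$ are *mates* if they are $\diamond$-adjoint and
$$g\,Q_q\,f=Q_{qf}\qquad\text{and}\qquad f\,Q_p\,g=Q_{pg}$$
for all predicates $q$ on $Y$ and $p$ on $X$.

For orientation, let $f$ and $g$ conjugate density operators by a contraction $T$ and by $T^*$ respectively. Then $qf=T^*qT$, and $Q_q$ is conjugation by $q$. Both sides of the first equation are conjugation by $T^*qT$.

**6 II Proposition.** *In an &-effectus satisfying (ii), every pure map $f$ has exactly one mate $f^\dagger$. This defines a dagger on $\operatorname{Pure}C$ that satisfies (†1) and $f^\dagger f=Q_{1f}$.*

**Proof.** *Composition.* If $f,g$ are mates and $f',g'$ are mates, with $f'f$ defined, then
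$$gg'\,Q_r\,f'f=g\,Q_{rf'}\,f=Q_{rf'f}.$$
The other equation follows by symmetry. With 3 III, this shows that $f'f$ and $gg'$ are mates.

*Uniqueness.* Let $g$ be a mate of $f=\pi\xi$, and let $\zeta$ be the partner of $\pi$. Taking $q=1$ gives $g\pi\xi=Q_{1f}$, which determines $g\pi$ because $\xi$ is epic. By 3 III we have $1g\le\lceil1g\rceil=\operatorname{im}f=\operatorname{im}\pi$. So $g=(g\pi)\zeta$ by (2).

*Existence.* By 4 VI and the first step, it is enough to find mates for assert maps, comprehensions and partners.

Condition (ii) says that $A_pQ_qA_p=Q_{qA_p}$. So $A_p$, being $\diamond$-self-adjoint, is its own mate.

A comprehension $\pi$, with image $s$, and its partner $\zeta$ are mates as well. They are $\diamond$-adjoint by 4 IV, and $\pi Q_p\zeta=Q_{p\zeta}$ by 4 V. For the other equation, use (ii) and then 4 V:
$$\pi\,(\zeta Q_q\pi)\,\zeta=A_sQ_qA_s=Q_{q\pi\zeta}=\pi\,Q_{q\pi}\,\zeta .$$
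Cancelling $\pi$ and $\zeta$ leaves $\zeta Q_q\pi=Q_{q\pi}$.

*The dagger.* The symmetry of 6 I gives $f^{\dagger\dagger}=f$, and the first step gives $(f'f)^\dagger=f^\dagger f'^\dagger$. We saw that $A_p^\dagger=A_p$, and in particular $\mathrm{id}^\dagger=\mathrm{id}$. The remaining claims are contained in the definition of mates. ∎

**6 III Proof of 2 V.** Condition (iii) always holds by 4 IV, and (i) and (ii) are necessary by 5 I.

Conversely, assume (i) and (ii), and take the dagger of 6 II, which satisfies (†1). Every $\dagger$-positive map $f^\dagger f=A_{(1f)^2}$ is an assert map. Every assert map is $\dagger$-positive, since by (i) it has the form $A_{q^2}=A_q^\dagger A_q$. This gives (†3). As $A_qA_q=A_{q^2}$, axiom (†2) is now a restatement of (i). ∎

**6 IV Remark.** In an &-effectus, (ii) on its own is equivalent to the existence of a dagger on $\operatorname{Pure}C$ with $A_p^\dagger=A_p$ and $f^\dagger f=Q_{1f}$. One direction is 6 II, and the other is the last line of 5 I.

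## 3 Dilations

### 3.1 The statement

**7 I** An *ncp-map* is a normal completely positive map, and an *nmiu-map* is a normal unital $*$-homomorphism. Inner products are linear in the second variable. Fix an ncp-map $\varphi\colon\mathscr A\to\mathscr B$ between von Neumann algebras, and represent $\mathscr B=\mathscr B''$ on a Hilbert space $H$. Besides the bicommutant theorem, we use two classical results.

- *Stinespring* [St], [T, IV.3.6]. An ncp-map $\psi\colon\mathscr C\to B(H)$ has a *minimal dilation*: a Hilbert space $K$, an nmiu-map $\varrho\colon\mathscr C\to B(K)$ and a bounded $V\colon H\to K$ such that $\psi=V^*\varrho(\cdot)V$ and $\varrho(\mathscr C)VH$ spans a dense subspace of $K$.
- *Choi* [Ch, Thm. 3.1]. If $\sigma$ is unital and completely positive and $\sigma(d^*d)=\sigma(d)^*\sigma(d)$, then $\sigma(cd)=\sigma(c)\sigma(d)$ for all $c$.

**7 II Definition.** Consider triples $(\mathscr P,\varrho,h)$ of a von Neumann algebra $\mathscr P$, an nmiu-map $\varrho\colon\mathscr A\to\mathscr P$ and an ncp-map $h\colon\mathscr P\to\mathscr B$ with $h\varrho=\varphi$. Such a triple is a *Paschke dilation* of $\varphi$ if for each such triple $(\mathscr P',\varrho',h')$ there is exactly one ncp-map $\sigma\colon\mathscr P'\to\mathscr P$ with $\sigma\varrho'=\varrho$ and $h\sigma=h'$.

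A Hilbert $\mathscr B$-module $Y$ is *self-dual* if every bounded module map $Y\to\mathscr B$ has the form $\langle t,\cdot\rangle$. In that case every bounded module map $R$ from $Y$ to a Hilbert $\mathscr B$-module has an adjoint, found by representing the functionals $\langle x,R(\cdot)\rangle$. We write $\mathscr B^a(Y)$ for the adjointable operators on $Y$.

A bilinear map $\beta\colon\mathscr A\times\mathscr B\to Y$ into a self-dual module is *$\varphi$-compatible* if $\beta(a,b)b'=\beta(a,bb')$ and there is an $r>0$ such that, for all finite families,
$$\Big\|\sum_i\beta(a_i,b_i)\Big\|^2\le r\,\Big\|\sum_{i,j}b_i^*\varphi(a_i^*a_j)b_j\Big\| .$$

**7 III Theorem.** *The map $\varphi$ has a Paschke dilation. More precisely:*

1. *There are a self-dual Hilbert $\mathscr B$-module $X$ and a $\varphi$-compatible map $\otimes\colon\mathscr A\times\mathscr B\to X$ through which every $\varphi$-compatible map factors by a unique bounded module map.*
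2. *The rule $\varrho(a_0)(a\otimes b)=a_0a\otimes b$ determines an nmiu-map $\varrho\colon\mathscr A\to\mathscr B^a(X)$.*
3. *The map $h(T)=\langle1\otimes1,T(1\otimes1)\rangle$ is ncp.*
4. *Let $Y$ be self-dual, let $\varrho'\colon\mathscr A\to\mathscr B^a(Y)$ be nmiu, and let $e\in Y$ satisfy $\varphi=\langle e,\varrho'(\cdot)e\rangle$. Then there is a unique inner product preserving module map $S\colon X\to Y$ with $S(1\otimes1)=e$ and $S^*\varrho'(\cdot)S=\varrho$.*
5. *$(\mathscr B^a(X),\varrho,h)$ is a Paschke dilation of $\varphi$.*

We construct the dilation first and the module afterwards.

### 3.2 The dilation

**8 I Construction.** Let $(K,\varrho,V)$ be a minimal dilation of $\varphi$, regarded as a map into $B(H)$. Throughout, $u$ ranges over the unitaries of $\mathscr B'$. These span $\mathscr B'$, so an operator lies in $\mathscr B$ iff it commutes with every $u$.

The inner product
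$$\langle\varrho(a)Vv,\varrho(a')Vw\rangle=\langle v,\varphi(a^*a')w\rangle$$
does not change when $v,w$ are replaced by $uv,uw$. Hence there is a unitary $\tilde u$ on $K$ with $\tilde u\varrho(a)V=\varrho(a)Vu$ for all $a$. Its adjoint is the unitary obtained from $u^*$.

Let $\mathscr P\subseteq B(K)$ be the commutant of all the $\tilde u$. This is a von Neumann algebra containing $\varrho(\mathscr A)$. For $T\in\mathscr P$, the operator $h(T)=V^*TV$ commutes with every $u$, because $\tilde uV=Vu$ and $V^*\tilde u=uV^*$. So $h\colon\mathscr P\to\mathscr B$ is an ncp-map with $h\varrho=\varphi$.

**8 II Proposition.** *$(\mathscr P,\varrho,h)$ is a Paschke dilation of $\varphi$.*

**Proof.** (This is the argument of [WW, Thm. 14] for $\mathscr B=B(H)$, with the unitaries carried along.) Let $(\mathscr P',\varrho',h')$ be another triple.

*Uniqueness.* A mediating map $\sigma$ is unital, and Choi's theorem applies to each $d\in\varrho'(\mathscr A)$. Together with taking adjoints, this gives
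$$V^*\varrho(a)^*\,\sigma(c)\,\varrho(a')V=h\sigma\big(\varrho'(a)^*c\,\varrho'(a')\big)=h'\big(\varrho'(a)^*c\,\varrho'(a')\big).$$
By minimality, this determines $\sigma(c)$.

*Existence.* Take a minimal dilation $(L,\vartheta,W)$ of $h'$, with unitaries $\hat u$ on $L$ as in 8 I. Since $h'\varrho'=\varphi$, the rule $\varrho(a)Vv\mapsto\vartheta(\varrho'(a))Wv$ preserves inner products and so defines an isometry $S\colon K\to L$. On the spanning vectors one checks that
$$SV=W,\qquad S\varrho(a)=\vartheta(\varrho'(a))S,\qquad S\tilde u=\hat uS .$$
Put $\sigma=S^*\vartheta(\cdot)S$, which is ncp. It takes values in $\mathscr P$ by the third equation, as $\vartheta(\mathscr P')$ commutes with every $\hat u$. The first two equations give $h\sigma=h'$ and $\sigma\varrho'=\varrho$. ∎

### 3.3 The module

**9 I Construction.** Let
$$X=\{x\in B(H,K);\ \tilde ux=xu\text{ for all }u\},\qquad\langle x,y\rangle=x^*y,\qquad a\otimes b=\varrho(a)Vb .$$
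For $x,y\in X$ the operator $x^*y$ commutes with every $u$. So $X$ is a Hilbert $\mathscr B$-module, and its norm is the operator norm. The elements $a\otimes b$ span a submodule $X_0\subseteq X$, and
$$\langle a\otimes b,a'\otimes b'\rangle=b^*\varphi(a^*a')b'. \tag{3}$$
Since $X_0H$ spans a dense subspace of $K$, an operator on $K$ is determined by its products with the elements of $X_0$.

**9 II Lemma.** *Let $E$ be $X_0$ or $X$.*

1. *Every bounded module map $\tau\colon E\to\mathscr B$ equals $\langle t,\cdot\rangle$ for a unique $t\in X$, and $\|t\|\le\|\tau\|$.*
2. *Every bounded module map $\tau\colon E\to X$ is left multiplication by a unique $T\in\mathscr P$.*

**Proof.** (The inequality is Paschke's [P, Thm. 2.8], and the cyclic decomposition is Skeide's [Sk].) In both cases the values of $\tau$ are operators on $H$, with $\tau(x)^*\tau(y)\in\mathscr B$.

For $x\in E$ and $\varepsilon>0$, put $b=(x^*x+\varepsilon)^{-1/2}$. Then $\|xb\|\le1$, so $\|\tau(x)b\|\le\|\tau\|$. This says that $\tau(x)^*\tau(x)\le\|\tau\|^2(x^*x+\varepsilon)$. Letting $\varepsilon\to0$ gives $\|\tau(x)v\|\le\|\tau\|\,\|xv\|$ for all $v\in H$.

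By Zorn's lemma, $H=\bigoplus_j\overline{\mathscr Bv_j}$ for some vectors $v_j$. The subspaces $Ev_j$ are pairwise orthogonal and span a dense subspace of $K$. The subspaces $\tau(E)v_j$ are pairwise orthogonal too. So the rule $xv_j\mapsto\tau(x)v_j$ defines an operator $T$ on $K$ of norm at most $\|\tau\|$. From $Txbv_j=\tau(xb)v_j=\tau(x)bv_j$ we get $Tx=\tau(x)$, and this equation determines $T$.

Now $T\tilde ux=Txu=\tau(x)u$. In case 1 this equals $uTx$, so $T\tilde u=uT$ and $t=T^*$ lies in $X$. In case 2 it equals $\tilde uTx$, so $T\in\mathscr P$. ∎

**9 III Proof of 7 III.** By 9 II the module $X$ is self-dual, and left multiplication is a $*$-isomorphism $\mathscr P\to\mathscr B^a(X)$. Under this isomorphism, points 2, 3 and 5 are 8 I and 8 II.

*Ad 1.* By (3), the map $\otimes$ is $\varphi$-compatible, and any $\varphi$-compatible $\beta$ gives a bounded module map $T_0\colon X_0\to Y$ with $T_0(a\otimes b)=\beta(a,b)$. For $y\in Y$, 9 II provides a unique $Ry\in X$ with $\langle Ry,x\rangle=\langle y,T_0x\rangle$ for all $x\in X_0$. The map $R\colon Y\to X$ is a module map by this uniqueness, and $\|R\|\le\|T_0\|$. As $Y$ is self-dual, $R$ has an adjoint, and $R^*$ extends $T_0$. Any bounded module map $X\to Y$ extending $T_0$ has an adjoint, and that adjoint satisfies the equation defining $R$. So the extension is unique.

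*Ad 4.* The elements $\varrho'(a)eb$ have the inner products (3). So point 1 gives a bounded module map $S$ with $S(a\otimes b)=\varrho'(a)eb$, and in particular $S(1\otimes1)=e$. For $x,y\in X_0$ we have $\langle Sx,\varrho'(a)Sy\rangle=\langle x,\varrho(a)y\rangle$. Hence $S^*\varrho'(a)S=\varrho(a)$ in $\mathscr P$. Taking $a=1$ shows that $S$ preserves inner products.

Conversely, let $S$ be any map as in point 4, and put $D=\varrho'(a)S-S\varrho(a)$. Each of the four terms in the expansion of $D^*D$ is $\pm\varrho(a^*a)$, and they cancel. So $D=0$, whence $S(a\otimes b)=\varrho'(a)eb$. This determines $S$ by point 1. ∎

## 4 Outlook

**10 I** The dagger theorem now rests on two conditions with separate roles. Condition (ii) produces the dagger. Condition (i) ensures that every assert map is $\dagger$-positive and has a unique $\dagger$-positive square root. We do not know whether (ii) already forces square roots of predicates to be unique when they exist.
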